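\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\renewcommand{\arraystretch}{1.2}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\G}{\mathrm{G}_2}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\hook}{\mathbin{\lrcorner}}

\begin{document}

\title[The spinorial classification in dimensions six and seven]
{A short proof of the spinorial classification of\\
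$\SU(3)$- and $\G$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agricola, Chiossi, Friedrich and H\"oll characterised the torsion classes of
$\SU(3)$- and $\G$-structures by field equations for the defining unit spinor.
We derive their classification in both dimensions from the expansion of a
product of two vectors acting on the spinor. Its trace gives the torsion
modules, the intrinsic torsion and the Dirac operator, and its norm gives
the constants.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the spinorial
classification of $\SU(3)$- and $\G$-structures found by Agricola, Chiossi,
Friedrich and H\"oll \cite{ACFH}. Such a structure is defined by a real unit
spinor field $\phi$ on a Riemannian spin manifold of dimension six or seven.
The covariant derivative of $\phi$ has the form
\[
\nabla_X\phi=S(X)\phi+\eta(X)j\phi ,
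\]
where $j$ is the volume element, and the last term is absent in dimension
seven. The classification turns the torsion classes of \cite{GH,CS,FG} into
equations for $\phi$. It extends the description by Killing spinors of nearly
K\"ahler manifolds \cite{Gru} and of nearly parallel $\G$-manifolds
\cite{FKMS}. Theorems \ref{thm:su3} and \ref{thm:g2} below contain all lines
of the two tables in \cite[Theorems 3.13, 4.8]{ACFH}, with one sign adjusted
(Remark \ref{rem:sign}). Theorems \ref{thm:harm6} and \ref{thm:harm7} are the
accompanying results on harmonic spinors \cite[Theorems 3.7, 4.6]{ACFH}.

Our argument is built on the contraction
\[
c(A)=\sum_i e_i\,A(e_i)\,\phi
\]
of an endomorphism $A$ with the spinor. For skew-symmetric $A$ it is four
times the infinitesimal action of $A$ on $\phi$, so it detects the structure
algebra and converts the intrinsic torsion into $\nabla\phi$. For $A=S$ it is
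the Dirac operator applied to $\phi$, up to the term in $\eta$. One evaluation
of $c$, valid in both dimensions, therefore does the work.

In \cite{ACFH} the two dimensions are handled separately, starting from
identities checked with explicit Clifford matrices. The kernel of Clifford
multiplication is found by comparing modules. The $\G$ case then goes through
a spinorial formula for the codifferential of the $3$-form and through the
equations of Fern\'andez and Gray for mixed classes, and the constancy of the
Killing number in dimension six is taken from \cite{Gru}. We need none of
these steps and use no result of \cite{ACFH}. Apart from textbook spin
geometry, we quote only the lists of irreducible torsion modules, which serve
to name the classes.

The statements, and the tensors $S$ and $\eta$, are those of \cite{ACFH}, and
parts of the method have precedents. In dimension seven Grigorian \cite{Gri}
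computes $D\phi$ with octonions, and Pindiprolu \cite[\S2.1]{Pi} reads off its
vanishing from the trace and the skew part of the torsion, given the known
splitting of $\Lambda^2$. Mart\'in-Merch\'an \cite{MM} recovers the torsion of
a $\mathrm{Spin}(7)$-structure by inverting the action of $2$-forms on the
spinor; see also \cite{BMM,Ni}. What we add is that $c$ itself produces the
required splitting and its constants, for both groups together, and that the
complete tables can be read off from it.

Section \ref{sec:alg} evaluates $c$, and Section \ref{sec:endo} applies the
result to $\nabla\phi$. The field equations follow in Section \ref{sec:su3}
for $\SU(3)$ and in Section \ref{sec:g2} for $\G$.

\section{Linear algebra of a unit spinor}\label{sec:alg}

Let $T=\R^n$, $n\in\{6,7\}$, with metric $g$ and oriented orthonormal basis
$e_i$. We identify vectors with covectors. On the real spin module
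$\Delta=\R^8$ vectors act skew-symmetrically, and $XY+YX=-2g(X,Y)$. For $n=6$
the volume element $j=e_1\cdots e_6$ is skew-symmetric, has square $-1$ and
anticommutes with vectors. \emph{For $n=7$ we put $j=0$}, and the objects
$J,\lambda,\eta$ below are zero as well.

Fix a unit spinor $\phi$. Then $(X\phi,Y\phi)=g(X,Y)$, and the operators $X$,
$j$, $jX$ are skew-symmetric. Counting dimensions, we get the orthogonal sum
\begin{equation}\label{eq:split}
\Delta=\R\phi\oplus\R j\phi\oplus T\phi .
\end{equation}
In particular $j$ preserves $T\phi$. Define
\[
J(X)\phi=jX\phi,\qquad
\Psi(X,Y,Z)=(XYZ\phi,\phi)=g(X\times Y,Z),\qquad C_V(X)=V\times X .
\]
For $n=6$ the map $J$ is an orthogonal complex structure. The form $\Psi$
vanishes when two adjacent arguments agree, so it is alternating. The
components of $XY\phi$ in \eqref{eq:split} are given by these definitions:
\begin{equation}\label{eq:product}
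XY\phi=-g(X,Y)\,\phi+g(JX,Y)\,j\phi-(X\times Y)\,\phi .
\end{equation}

We recall the classical description of the stabiliser of $\phi$ in
$\mathrm{Spin}(n)$, see \cite{Ha}. It projects isomorphically onto a group
$G\subset\mathrm{SO}(n)$, with Lie algebra $\g$. For $n=6$ this is the special
unitary group $\SU(3)$ of $(g,J)$. For $n=7$ it is the group $\G$ of all
linear automorphisms of $\times$, so $\g_2$ is the algebra of derivations of
$\times$.

Let $c:\End T\to\Delta$ be the contraction $c(A)=\sum_ie_iA(e_i)\phi$. The
spin lift of $A\in\so(n)$ is $\frac14\sum_ie_iA(e_i)$, whence
\begin{equation}\label{eq:g}
\g=\so(n)\cap\ker c .
\end{equation}
Write $\langle A,B\rangle=\tr(A^tB)$ and $C_T=\{C_V: V\in T\}$, and let $S^2_0$
be the space of traceless symmetric endomorphisms. Put $k=4$ for $n=6$ and
$k=6$ for $n=7$.

\begin{lem}\label{lem:key}
There is an orthogonal $G$-invariant decomposition
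\[
\End T=\R\,\Id\oplus\R J\oplus C_T\oplus\g\oplus S^2_0 ,
\]
and the complement of $\g$ in $\so(n)$ is $\g^\perp=\R J\oplus C_T$. Moreover
$\langle C_V,C_W\rangle=k\,g(V,W)$, and for $A_\g\in\g$, $A_0\in S^2_0$,
\[
c(\mu\,\Id+\lambda J+C_V+A_\g+A_0)=-n\mu\,\phi+6\lambda\,j\phi-k\,V\phi .
\]
\end{lem}

\begin{proof}
Put $X=e_i$ and $Y=Ae_i$ in \eqref{eq:product} and sum over $i$:
\begin{equation}\label{eq:c}
c(A)=-\langle A,\Id\rangle\,\phi+\langle A,J\rangle\,j\phi
-\sum_l\langle A,C_{e_l}\rangle\,e_l\phi .
\end{equation}
So $\ker c$ is the orthogonal complement of $\R\,\Id+\R J+C_T$. It contains
$S^2_0$, and \eqref{eq:g} gives $\g^\perp=\R J+C_T$. Directly from the
definition, $c(J)=\sum_ie_ije_i\phi=6j\phi$, so $J\perp C_T$ by \eqref{eq:c}.
Finally, taking norms in \eqref{eq:product} gives
\[
|V|^2|X|^2=g(V,X)^2+g(JV,X)^2+|V\times X|^2 .
\]
Summing over $X=e_i$ we find $|C_V|^2=(n-1)|V|^2-|JV|^2=k|V|^2$. Polarise and
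substitute in \eqref{eq:c}.
\end{proof}

\section{The intrinsic endomorphism}\label{sec:endo}

Let $(M^n,g)$ be a connected Riemannian spin manifold with a real unit spinor
field $\phi$. It defines a $G$-structure, and every $G$-structure arises in
this way from the spin structure it induces. The Levi-Civita connection splits
as $\nabla=\nabla^G+\Gamma$, where $\nabla^G$ is a $G$-connection and
$\Gamma\in T^*\otimes\g^\perp$ is the \emph{intrinsic torsion}. We denote the
Dirac operator by $D=\sum_ie_i\nabla_{e_i}$.

As $\nabla_X\phi\perp\phi$, the splitting \eqref{eq:split} defines the
\emph{intrinsic endomorphism} $S$ and the $1$-form $\eta$ by
\[
\nabla_X\phi=S(X)\phi+\eta(X)j\phi .
\]
Taking inner products with $Y\phi$ and $J(Y)\phi=-Yj\phi$, we see that
\begin{equation}\label{eq:S}
g(SX,Y)=-(Y\nabla_X\phi,\phi),\qquad g(JSX,Y)=-(Y\nabla_X\phi,j\phi).
\end{equation}
From now on $\mu,\lambda,V,S_\g,S_0$ are the components of $S$ in Lemma
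\ref{lem:key}:
\[
S=\mu\,\Id+\lambda J+C_V+S_\g+S_0 .
\]

\begin{prop}\label{prop:main}
The pair $(S,\eta)$ corresponds to $\Gamma$ under a $G$-equivariant linear
isomorphism, and
\begin{align}
\Gamma_X&=-\tfrac4k\,C_{S(X)}+\tfrac23\,\eta(X)J,\label{eq:Gamma}\\
D\phi&=-n\mu\,\phi+6\lambda\,j\phi-k\,V\phi+\eta\,j\phi .\label{eq:Dirac}
\end{align}
\end{prop}

\begin{proof}
From $\nabla^G\phi=0$ we get $\nabla_X\phi=\frac14c(\Gamma_X)$. By Lemma
\ref{lem:key}, $c$ restricts to an equivariant isomorphism
$\g^\perp\to\phi^\perp$, and inverting it gives \eqref{eq:Gamma}. The same
lemma evaluates $D\phi=c(S)+\eta j\phi$.
\end{proof}

The next lemma is needed only to replace functions by constants in the Killing
equations. Its proof adapts the classical curvature argument for Killing
spinors \cite{BFGK}.

\begin{lem}\label{lem:const}
If $S=\mu\,\Id+\lambda J$ and $\eta=0$, then $\lambda$ and $\mu$ are constant.
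\end{lem}

\begin{proof}
We have $\nabla_X\phi=X(\mu-\lambda j)\phi$. With
$f_X=d\mu(X)-d\lambda(X)j$, a second derivative gives
\[
R(X,Y)\phi=Yf_X\phi-Xf_Y\phi+(\lambda^2+\mu^2)(YX-XY)\phi .
\]
Let $U=\grad\mu+J\grad\lambda$, so that $\sum_ie_if_{e_i}\phi=U\phi$. Then
\[
\sum_ie_iR(X,e_i)\phi=XU\phi-(n-2)f_X\phi-2(n-1)(\lambda^2+\mu^2)X\phi .
\]
The left side equals $-\frac12\mathrm{Ric}(X)\phi$ \cite[\S3.1]{Fr}, so it lies
in $T\phi$. By \eqref{eq:product}, the components along $\phi$ and $j\phi$ read
\[
(n-2)\grad\mu=-U,\qquad (n-2)\grad\lambda=JU .
\]
Hence $(n-2)U=-U+J^2U$. Since $J^2$ is $-\Id$ or $0$, we get $U=0$, and both
gradients vanish.
\end{proof}

\section{$\SU(3)$ geometry}\label{sec:su3}

Let $n=6$. The K\"ahler form, and the real and imaginary parts of the complex
volume form, are
\[
\omega(X,Y)=g(X,JY),\qquad \psi=-\Psi,\qquad
\psi^J(X,Y,Z)=-(XYZ\phi,j\phi).
\]
We recall how the classes are named \cite{GH,CS,MC}. The torsion space is the
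sum of $\chi_5=T^*\otimes\R J$ and the Gray--Hervella space
$T^*\otimes\uu(3)^\perp$. The latter has four isotypic components under
$\SU(3)$: two trivial lines $\chi_1\oplus\chi_{\bar1}$, two adjoint modules
$\chi_2\oplus\chi_{\bar2}$, and irreducible modules $\chi_3$, $\chi_4$ of
dimensions $12$ and $6$. In the first two components, one irreducible half is
the kernel of $\Gamma\mapsto(d\psi)^{2,2}$ and the other is the kernel of
$\Gamma\mapsto(d\psi^J)^{2,2}$ \cite[\S1]{CS}. To agree with the labels of
\cite{ACFH}, we put the bar on the second. A structure has class
$\chi_{1\bar24}$, say, if $\Gamma$ lies in
$\chi_1\oplus\chi_{\bar2}\oplus\chi_4$ at every point.

Let $S^2_-$ be the space of symmetric endomorphisms anticommuting with $J$.

\begin{lem}\label{lem:su3}
The module $\chi_5$ is given by $S=0$. The other six are given by $\eta=0$ and
the spaces below, on which $S$ has the indicated symmetries.
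\[
\begin{array}{c|cccccc}
 &\chi_1&\chi_{\bar1}&\chi_2&\chi_{\bar2}&\chi_3&\chi_4\\ \hline
S\in&\R J&\R\,\Id&\su(3)&J\su(3)&S^2_-&C_T\\
S^t=\pm S&-&+&-&+&+&-\\
SJ=\pm JS&+&+&+&+&-&-\\
(JS)^t=\pm JS&+&-&+&-&+&-
\end{array}
\]
\end{lem}

\begin{proof}
Since $\uu(3)=\R J\oplus\su(3)$, Lemma \ref{lem:key} shows that $C_T$ is
$\uu(3)^\perp$, the space of skew endomorphisms anticommuting with $J$. The
symmetric endomorphisms commuting with $J$ form
$J\uu(3)=\R\,\Id\oplus J\su(3)$. So $\End T$ is the direct sum of the six
spaces listed, and the signs follow. By \eqref{eq:Gamma}, $\eta$ accounts for
$\chi_5$ and $S$ for the Gray--Hervella space. The latter has exactly six
irreducible summands, so our six spaces are irreducible. Their dimensions
$1,1,8,8,12,6$ identify their isotypic components.

It remains to place the bars. Let $\eta=0$, and define a $4$-form by
$\Theta(\gamma)=(\gamma\phi,\phi)$. As $\gamma=-j\,{*\gamma}$ in the Clifford
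algebra, \eqref{eq:product} gives $\Theta=-{*\omega}$. For
$\beta\in\Lambda^3T$ the operators $\beta$ and $j\beta$ are symmetric, while
$2$-vectors are skew. Hence
\[
(\nabla_X\psi)(\beta)=-2(\beta\phi,\nabla_X\phi)=2\Theta(SX\wedge\beta),\qquad
(\nabla_X\psi^J)(\beta)=-2(\beta\phi,j\nabla_X\phi)=2\Theta(JSX\wedge\beta).
\]
Thus $d\psi=2\sum_ie_i\wedge(Se_i\hook\Theta)$ is a multiple of the
infinitesimal action of $S$ on $*\omega$, and it vanishes for $S\in\uu(3)$. In
the same way $d\psi^J=0$ for $S\in J\uu(3)$.
\end{proof}

\subsection{Field equations}
By \eqref{eq:Dirac} and the definitions,
\begin{equation}\label{eq:scalars}
\lambda=\tfrac16(D\phi,j\phi)=-\tfrac16\tr(JS),\qquad
\mu=-\tfrac16(D\phi,\phi)=\tfrac16\tr S,\qquad
\eta(X)=(\nabla_X\phi,j\phi).
\end{equation}
These are the components in $\chi_1$, $\chi_{\bar1}$ and $\chi_5$, and $V$ is
the component in $\chi_4$.

\begin{thm}\label{thm:harm6}
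We have $\delta\omega=-8JV$ and
\begin{equation}\label{eq:D6}
D\phi=-6\mu\,\phi+6\lambda\,j\phi+(\tfrac12\delta\omega+\eta)\,j\phi .
\end{equation}
In particular, $\phi$ is harmonic if and only if the $\SU(3)$-structure has
class $\chi_{2\bar2345}$ and $\delta\omega=-2\eta$.
\end{thm}

\begin{proof}
By \eqref{eq:Gamma}, $\nabla_XJ=[\Gamma_X,J]=-2C_{S(X)}J$. Therefore
\[
\delta\omega(X)=-\sum_ig\big(e_i,(\nabla_{e_i}J)X\big)
=2\sum_i\Psi(JX,e_i,Se_i)=2\langle C_{JX},S\rangle=8g(JX,V).
\]
So $\frac12\delta\omega\,j\phi=-4J(V)j\phi=-4V\phi$, and \eqref{eq:Dirac}
becomes \eqref{eq:D6}. The three terms of \eqref{eq:D6} are mutually
orthogonal.
\end{proof}

We abbreviate three pairs of equations, each required for all $X,Y$:
\begin{align*}
(\mathrm a_\pm)\qquad &(J(Y)\nabla_X\phi,\phi)=\pm(Y\nabla_{JX}\phi,\phi),\\
(\mathrm b_\pm)\qquad &(Y\nabla_X\phi,j\phi)=\pm(X\nabla_Y\phi,j\phi),\\
(\mathrm s_\pm)\qquad &(X\nabla_Y\phi,\phi)=\pm(Y\nabla_X\phi,\phi).
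\end{align*}

\begin{thm}\label{thm:su3}
Let $\lambda,\mu,\eta$ be as in \eqref{eq:scalars}. The $\SU(3)$-structure
defined by $\phi$ belongs to a class in Table \ref{tab:su3} if and only if
$\phi$ satisfies the equations next to it. In the classes $\chi_1$,
$\chi_{\bar1}$ and $\chi_{1\bar1}$ the functions $\lambda$ and $\mu$ are
constant.
\end{thm}

\begin{table}[ht]
\caption{Field equations for $\SU(3)$-structures.}\label{tab:su3}
\begin{tabular}{|l|l||l|l|}
\hline
class&equations&class&equations\\ \hline\hline
$\chi_1$&$\nabla_X\phi=-\lambda Xj\phi$
 &$\chi_{1\bar12\bar25}$&$(\mathrm a_-)$\\
$\chi_{\bar1}$&$\nabla_X\phi=\mu X\phi$
 &$\chi_{2\bar23}$&$D\phi=0$, $\eta=0$\\
$\chi_2$&$(\mathrm a_-)$, $(\mathrm b_+)$, $\lambda=0$, $\eta=0$
 &$\chi_{1\bar12\bar23}$&$(D\phi,X\phi)=0$, $\eta=0$\\
$\chi_{\bar2}$&$(\mathrm a_-)$, $(\mathrm b_-)$, $\mu=0$, $\eta=0$
 &$\chi_{1\bar12\bar234}$&$(\nabla_X\phi,j\phi)=0$\\
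$\chi_3$&$(\mathrm a_+)$, $(\mathrm b_+)$, $\eta=0$
 &$\chi_{2\bar235}$&$(D\phi,Xj\phi)=\eta(X)$, $\lambda=\mu=0$\\
$\chi_4$&$(\mathrm a_+)$, $(\mathrm b_-)$, $\eta=0$
 &$\chi_{1\bar12\bar235}$&$(D\phi,Xj\phi)=\eta(X)$\\
$\chi_5$&$\nabla_X\phi=(\nabla_X\phi,j\phi)j\phi$
 &$\chi_{34}$&$(\mathrm a_+)$, $\eta=0$\\
$\chi_{1\bar1}$&$\nabla_X\phi=-\lambda Xj\phi+\mu X\phi$
 &$\chi_{345}$&$(\mathrm a_+)$\\
$\chi_{2\bar2}$&$(\mathrm a_-)$, $\lambda=\mu=0$, $\eta=0$
 &$\chi_{2\bar2345}$&$\lambda=\mu=0$\\
$\chi_{2\bar25}$&$(\mathrm a_-)$, $\lambda=\mu=0$
 &$\chi_{\bar1\bar23}$&$(\mathrm s_+)$, $\eta=0$\\
$\chi_{1\bar12\bar2}$&$(\mathrm a_-)$, $\eta=0$
 &$\chi_{124}$&$(\mathrm s_-)$, $\eta=0$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
Since $J(X)\phi=-Xj\phi$, the lines $\chi_1$, $\chi_{\bar1}$, $\chi_{1\bar1}$
and $\chi_5$ restate Lemma \ref{lem:su3}. Constancy is Lemma \ref{lem:const}.

By \eqref{eq:S}, the equations $(\mathrm a_\pm)$, $(\mathrm b_\pm)$,
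$(\mathrm s_\pm)$ mean $SJ=\mp JS$, $(JS)^t=\pm JS$, $S^t=\pm S$ respectively.
The signs in Lemma \ref{lem:su3} show that they define the following classes:
\[
\begin{array}{cccccc}
(\mathrm a_-)&(\mathrm a_+)&(\mathrm b_+)&(\mathrm b_-)&(\mathrm s_+)&(\mathrm s_-)\\ \hline
\chi_{1\bar12\bar25}&\chi_{345}&\chi_{1235}&\chi_{\bar1\bar245}
&\chi_{\bar1\bar235}&\chi_{1245}
\end{array}
\]
The conditions $\lambda=0$, $\mu=0$, $\eta=0$ remove the indices $1$, $\bar1$,
$5$. By Theorem \ref{thm:harm6}, the equation $(D\phi,Xj\phi)=\eta(X)$ means
$V=0$ and removes the index $4$. When $\eta=0$, the equation $(D\phi,X\phi)=0$
likewise removes $4$, and $D\phi=0$ removes $1,\bar1,4$. Each remaining line is
an intersection of these conditions.
\end{proof}

\begin{rem}\label{rem:sign}
In \cite{ACFH} the lines $\chi_1$ and $\chi_{1\bar1}$ contain
$+\lambda Xj\phi$. This makes no difference if $\lambda$ is an unspecified
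coefficient. With the normalisation \eqref{eq:scalars} the minus sign is
necessary, because $\nabla_X\phi=aXj\phi$ implies $D\phi=-6aj\phi$.
\end{rem}

\section{$\G$ geometry}\label{sec:g2}

Let $n=7$. The Fern\'andez--Gray modules $\W_1,\W_2,\W_3,\W_4$ are the
irreducible summands of $T^*\otimes\g_2^\perp$, of dimensions $1,14,27,7$
\cite{FG}. Lemma \ref{lem:key} provides four invariant summands of these
dimensions. By Proposition \ref{prop:main}, the components of the torsion in
$\W_1,\W_2,\W_3,\W_4$ are therefore
\[
\mu\,\Id,\qquad S_\g,\qquad S_0,\qquad C_V ,
\]
in this order. Mixed classes are written $\W_{13}$ and so on.

\subsection{Field equations}
Put $S\cdot\phi=\sum_{a,b}g(e_a,Se_b)e_ae_b\phi=c(S^t)$. Then \eqref{eq:Dirac}
and Lemma \ref{lem:key} give
\begin{equation}\label{eq:D7}
D\phi=-7\mu\,\phi-6V\phi,\qquad S\cdot\phi=-7\mu\,\phi+6V\phi .
\end{equation}
The first formula proves the following.

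\begin{thm}\label{thm:harm7}
The spinor $\phi$ is harmonic if and only if the $\G$-structure has class
$\W_{23}$.\qed
\end{thm}

It also shows that $\mu=-\frac17(D\phi,\phi)$. In \cite{ACFH} this function is
called $\lambda$.

\begin{thm}\label{thm:g2}
The $\G$-structure defined by $\phi$ belongs to a class in Table \ref{tab:g2}
if and only if, at every point, $\phi$ satisfies the equations next to it for
all $X,Y$. In the class $\W_1$ the function $\mu$ is constant.
\end{thm}

\begin{table}[ht]
\caption{Field equations for $\G$-structures.}\label{tab:g2}
\begin{tabular}{|l|l|}
\hline
class&equations\\ \hline\hline
$\W_1$&$\nabla_X\phi=\mu X\phi$\\
$\W_2$&$\nabla_{X\times Y}\phi=Y\nabla_X\phi-X\nabla_Y\phi+2g(Y,SX)\phi$\\
$\W_3$&$(X\nabla_Y\phi,\phi)=(Y\nabla_X\phi,\phi)$ and $\mu=0$\\
$\W_4$&$\nabla_X\phi=XW\phi+g(W,X)\phi$ for some vector $W$\\ \hline
$\W_{12}$&$\nabla_{X\times Y}\phi=Y\nabla_X\phi-X\nabla_Y\phi
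   +[g(Y,SX)-g(X,SY)]\phi-\mu(X\times Y)\phi$\\
$\W_{13}$&$(X\nabla_Y\phi,\phi)=(Y\nabla_X\phi,\phi)$\\
$\W_{14}$&$\nabla_X\phi=XUW\phi-(XUW\phi,\phi)\phi$ for some vectors $U,W$\\
$\W_{23}$&$S\cdot\phi=0$ and $\mu=0$; equivalently $D\phi=0$\\
$\W_{24}$&$(X\nabla_Y\phi,\phi)=-(Y\nabla_X\phi,\phi)$\\
$\W_{34}$&$3(X\phi,\nabla_Y\phi)-3(Y\phi,\nabla_X\phi)=(S\cdot\phi,XY\phi)$
   and $\mu=0$\\ \hline
$\W_{123}$&$(S\cdot\phi,X\phi)=0$; equivalently $D\phi=-7\mu\phi$\\
$\W_{124}$&$(Y\nabla_X\phi,\phi)+(X\nabla_Y\phi,\phi)=-2\mu g(X,Y)$\\
$\W_{134}$&$3(X\phi,\nabla_Y\phi)-3(Y\phi,\nabla_X\phi)
   =(S\cdot\phi,XY\phi)-7\mu g(X,Y)$\\
$\W_{234}$&$\mu=0$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
The lines $\W_{23}$, $\W_{123}$, $\W_{234}$ are read off from \eqref{eq:D7}.
The lines $\W_3$, $\W_{13}$, $\W_{24}$, $\W_{124}$ follow from \eqref{eq:S},
since the symmetric part of $S$ is $\mu\,\Id+S_0$ and its skew part is
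$S_\g+C_V$. The rest come from \eqref{eq:product}, which now reads
$XY\phi=-g(X,Y)\phi-(X\times Y)\phi$.

\emph{Lines $\W_{134}$ and $\W_{34}$.} We have
\begin{align*}
3(X\phi,\nabla_Y\phi)-3(Y\phi,\nabla_X\phi)&=-6g(S_\g X+C_VX,Y),\\
(S\cdot\phi,XY\phi)-7\mu g(X,Y)&=-6g(C_VX,Y).
\end{align*}
These agree exactly when $S_\g=0$. Adding $\mu=0$ gives $\W_{34}$.

\emph{Lines $\W_{12}$ and $\W_2$.} We have
\[
Y\nabla_X\phi-X\nabla_Y\phi+[g(Y,SX)-g(X,SY)]\phi=(SX\times Y+X\times SY)\phi .
\]
So the first equation says that $S-\mu\,\Id$ is a derivation of $\times$, and
the second that $S$ is a skew-symmetric derivation. The derivations form
$\g_2$.

\emph{Lines $\W_1$, $\W_4$ and $\W_{14}$.} For any spinor $\xi=a\phi+Z\phi$,
\[
X\xi-(X\xi,\phi)\phi=(aX+C_ZX)\phi .
\]
Taking $Z=0$ gives $\W_1$, where $\mu$ is constant by Lemma \ref{lem:const}.
Taking $a=0$ gives $\W_4$. For $\W_{14}$ it remains to write an arbitrary $\xi$
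as $UW\phi$. Choose a unit vector $U\perp Z$. Then $U\xi\perp\phi$, so
$U\xi=-W\phi$ for some $W$, and $\xi=UW\phi$.
\end{proof}

\begin{rem}
The line $\W_{14}$ has to be read pointwise. The product
$UW\phi=\mu\phi+V\phi$ is smooth, but its factors cannot always be chosen
continuously. Take a Killing spinor on the round $S^7$ and rescale the metric
by $e^{2h}$. The new structure has class $\W_{14}$, with $\mu\neq0$ and with
$V$ a nowhere zero function times $\grad h$. By \eqref{eq:product}, $U$ is
nowhere zero and orthogonal to $V$. If $U$ were continuous, every isolated zero
of $V$ would have index $0$, which fails at a nondegenerate critical point of
$h$.
\end{rem}

\end{document}
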